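\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oP}{o_{\P}}
\newcommand{\OP}{O_{\P}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Consensus on Dense and Sparse Dynamic Block Models:\\
The Exact Threshold and the Critical Window}
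\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Wei and Zhang introduced two versions of majority dynamics on a stochastic
block model whose blocks follow the current opinions. We determine the limiting
winning probability in both, for every initial bias. In the \emph{non-Markovian
model} with fixed edge densities, the transition from halting to consensus was
known to lie in an interval of length $o(\sqrt{n/\log n}\,\log\log n)$. We show
that its true width is of order $(n/\log n)^{1/4}$, give its center in closed
form, and prove that its profile is Gaussian. The Gaussian law extends to sparse
graphs, down to average degree a large constant times $\log n$. We also find the
consensus time inside and above the window. In the \emph{Markovian model} with
fixed densities, the winning probability converges to a discrete Gaussian
distribution function.
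\end{abstract}

\section{Introduction}

In majority dynamics, each vertex of a graph holds one of two opinions, and every
day all vertices adopt the opinion that is more common among their neighbors. One
asks how large an initial bias is needed for unanimity, and how long unanimity
takes; see the survey \cite{MT}. Three lines of work are relevant here.

\begin{enumerate}[(a)]
\item \emph{Static random graphs.} The study of the dynamics on $\mathsf G(n,p)$
goes back to \cite{BCOTT}. In the dense case a bounded lead has a decisive effect
\cite{TV}, and Sah and Sawhney \cite{SS} computed the limiting winning probability
for each lead. For the sparse case see \cite{GS} and its references.

\item \emph{Graphs that follow the opinions.} Wang, Wei and Zhang \cite{WWZ} let
agreeing vertices connect with a higher probability than disagreeing ones, and
resample edges as the opinions change. For fixed densities they proved a
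power-of-one theorem when all edges are resampled. When edges have memory, they
found the first two terms of the threshold for consensus. Dumitriu, Ju and Wang
\cite{DJW} estimated the consensus time of the memoryless model at logarithmic
degrees. We know of no result on the model with memory beyond \cite{WWZ}.

\item \emph{Bootstrap percolation and cores.} Gaussian critical windows are known
for $r$-neighbor bootstrap percolation on $\mathsf G(n,p)$ with $r$ fixed
\cite{JLTV}, and for the $k$-core with $k$ fixed \cite{JL2}. The model with memory
is closer to majority bootstrap percolation on $\mathsf G(n,p)$, whose threshold
was found to second order by Holmgren, Ju\v{s}kevi\v{c}ius and Kettle \cite{HJK}.
See \cite{KP,Rod} for recent work on related bootstrap models.
\end{enumerate}

This paper gives exact limit laws for the two models in (b). For the model with
memory we also treat sparse graphs, a direction proposed in \cite{WWZ}.

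\subsection{Models}

Let $0<q<p\le1$ and let $\Delta\ge1$ be an integer. On day $0$ there are
$n+\Delta$ vertices with opinion $+$ and $n$ with opinion $-$. To \emph{sample} a
pair of vertices is to make it an edge with probability $p$ if their current
opinions agree, and with probability $q$ otherwise, independently of everything
else. All pairs are sampled on day $0$.

\begin{definition}[\cite{WWZ}]
On each day $t\ge1$, all vertices simultaneously take the majority opinion of
their neighbors, keeping their own in case of a tie. Then the graph is updated.
\begin{enumerate}[(i)]
\item (\emph{Markovian model}.) Every pair is sampled again.
\item (\emph{Non-Markovian model}.) Only the pairs containing a vertex that has
just changed opinion are sampled again.
\end{enumerate}
\end{definition}

Let $T\le\infty$ be the first day on which all opinions are $+$, and let
$\sP=\{T<\infty\}$. The dynamics \emph{halts} if it becomes constant with both
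opinions present.

\subsection{Main Results}

For the Markovian model with fixed $p,q$, it is shown in \cite[Theorem 1]{WWZ}
that $\P(\sP)$ stays above a constant larger than $1/2$, and that it tends to $1$
if $\Delta\to\infty$. Our first result identifies the limit.

\begin{theorem}\label{thm:markov}
Consider the Markovian model with fixed $0<q<p<1$, and put $\varrho=(1-p)/(1-q)$.
Uniformly in $\Delta\ge1$, as $n\to\infty$,
\[
\P(\sP)=\frac{\sum_{a\in\Delta+2\Z,\ a\le\Delta}\varrho^{(a-1)^2/4}}
{\sum_{a\in\Delta+2\Z}\varrho^{(a-1)^2/4}}+o(1).
\]
\end{theorem}

For $(p,q,\Delta)=(0.5,0.3,1)$ the limit is about $0.664$, in agreement with the
simulations in \cite[Table 1]{WWZ}.

We turn to the non-Markovian model, our main subject. For fixed $p,q$, let
$H=\sqrt{p(2-p-q)}/q$. By \cite[Theorem 2]{WWZ}, the transition from halting to
consensus takes place at
\begin{equation}\label{eq:old}
\Delta=\frac{p-q}{q}\,n-H\sqrt{n\log n}
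+o\Big(\sqrt{\frac n{\log n}}\,\log\log n\Big).
\end{equation}
We allow $p$ and $q$ to depend on $n$. Fix $c_0>0$ and assume that
\begin{equation}\label{eq:A}
n(\sqrt p-\sqrt q)^2\ge L\log n,\qquad q\le1-c_0,\qquad p\notin(1-c_0,1),
\end{equation}
where $L=L(c_0)$ is a sufficiently large constant. This covers all fixed
$0<q<p\le1$. It also allows $np\asymp\log n$, $q/p\to0$ and $q/p\to1$. Up to the
value of $L$, the first inequality is the condition for exact recovery of two
equal blocks \cite{ABH,MNS}.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function,
and let $\bar\Phi=1-\Phi$. Define positive numbers $\sigma,b,\kappa,s$ by
\[
\sigma^2=np(2-p-q),\qquad b^2=\log\frac{n^2(p+q)^2}{2\pi\sigma^2},\qquad
\kappa=\frac{\sigma}{(p+q)b},\qquad s=\frac{p+q}{q}\sqrt\kappa .
\]
For $i\in\{0,1\}$ put
\[
f_i(j,\ell)=n\,\P\Big(\Bin(j,q)>i+\Bin\big(n-1-i,\ p(1-\ell/n)\big)\Big),
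\]
where the two binomials are independent. The \emph{critical bias} $\Delta_*$ is
the largest integer $\Delta\ge-n$ for which some integer $k\in[0,2\kappa]$ and
some real $\ell\in[0,2\kappa]$ satisfy
\begin{equation}\label{eq:system}
f_0(n+\Delta+k,\ell)\le k,\qquad f_1(n+\Delta+k,\ell)\le\ell .
\end{equation}

\begin{theorem}\label{thm:window}
Consider the non-Markovian model under \eqref{eq:A}.
\begin{enumerate}[(i)]
\item Uniformly in $\Delta\ge1$, as $n\to\infty$,
\[
\P(\sP)=\Phi\Big(\frac{\Delta-\Delta_*}{s}\Big)+o(1).
\]
\item Fix $\varepsilon>0$. With probability $1-o(1)$, uniformly in $\Delta\ge1$,
either $\sP$ occurs or the dynamics halts after at most $(1+\varepsilon)\kappa$
changes of opinion.
\item The critical bias satisfies
\begin{equation}\label{eq:center}
\Delta_*=\frac{p-q}{q}\,n-\frac\sigma q\Big(b+\frac{\bar\Phi(b)}{\phi(b)}\Big)
+O\Big(\frac{\log(np)}{q}\Big).
\end{equation}
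\end{enumerate}
\end{theorem}

\begin{remark}
The error in \eqref{eq:center} is $o(s)$ when $np^3\gg(\log n)^5$. In that range
the closed form may replace $\Delta_*$ in (i). For fixed $p,q$ we have
$s\sim\sqrt{(p+q)H/q}\,(n/\log n)^{1/4}$, and expanding \eqref{eq:center} gives
the term that follows those in \eqref{eq:old}:
\[
\Delta_*=\frac{p-q}{q}\,n-H\sqrt{n\log n}
-H\Big(1+\log\frac{p+q}{\sqrt{2\pi p(2-p-q)}}+o(1)\Big)\sqrt{\frac n{\log n}} .
\]
\end{remark}

Above the range \eqref{eq:old}, consensus takes at most three days \cite{WWZ}.
Closer to $\Delta_*$ it is much slower. Write $\log^{(t)}$ for the $t$-fold
iterated logarithm, let $\log^*x=\min\{t:\log^{(t)}x\le1\}$, and put
\[
\beta=(\Delta-\Delta_*)/s .
\]

\begin{theorem}\label{thm:time}
Consider the non-Markovian model under \eqref{eq:A}, and assume
$nq^2/(p\log n)\to\infty$.
\begin{enumerate}[(i)]
\item If $\beta\to\beta_0\in\R$, then $\kappa^{-1/4}T$ converges in law on
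$[0,\infty]$ to $\pi\sqrt{2/(\beta_0+Z)_+}$, where $Z$ is standard normal.
\item If $1\ll\beta\ll\sqrt\kappa$, then
$T=(1+\oP(1))\,\pi\kappa^{1/4}\sqrt{2/\beta}+\log^*(np)$. If $\beta>0$ and
$\beta\asymp\sqrt\kappa$, then $T=\log^*(np)+\OP(1)$.
\item Fix $p,q$, an integer $t\ge3$ and a real $a\ne0$, and let
\[
\Delta=\Delta_*+H\sqrt{n/\log n}\,\big(\log^{(t)}n+1+a+o(1)\big).
\]
Then $\P(T\le t)$ tends to $1$ if $a>0$ and to $0$ if $a<0$.
\end{enumerate}
\end{theorem}

For fixed $p,q$, a win inside the window therefore takes of order
$(n/\log n)^{1/8}$ days.

\subsection{Notation and organization of the paper}

Except when discussing the Markovian model we assume \eqref{eq:A}, and we set
\begin{gather*}
m=n+\Delta,\qquad d=(n-1)p,\qquad \lambda=b/\sigma,\qquad
\alpha(j)=\lambda(qj-d+\sigma b),\\
J=\log\log d,\qquad K=\lceil3J\kappa\rceil,\qquad
\epsilon_n=20\sqrt{(\log n)/d},\qquad \delta_n=p\epsilon_n .
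\end{gather*}
The constants $c,C>0$ and those in $O(\cdot)$ do not depend on $L$ or $n$.
Choosing $L$ large makes $\epsilon_n$ smaller than any given constant. We use the
following relations freely:
\begin{gather*}
\sigma^2\asymp d,\qquad d(1-p)\le\sigma^2/2,\qquad b^2=\log d+O(1),\qquad
(p+q)\lambda\kappa=1,\qquad \delta_n\ge1/n,\\
\kappa=\frac{n\phi(b)}b\asymp\frac n{\sqrt{d\log d}},\qquad
Kp=O(J/\lambda)=o(\sqrt d),\qquad e^{O(J)}=d^{o(1)} .
\end{gather*}
We write $F_j$ for the distribution function of $\Bin(j,q)$. The symbols $\oP$ and
$\OP$ denote bounds in probability, and a.a.s.\ means with probability $1-o(1)$.

Section \ref{sec:strategy} outlines the arguments. Section \ref{sec:prelim}
contains a reduction to a monotone process, binomial estimates and a switching
lemma. The theorems are proved in Section \ref{sec:proofs}, and Section
\ref{sec:remarks} lists what remains open.

\section{Proof Strategies}\label{sec:strategy}

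\subsection{Markovian model}
As observed in \cite{WWZ}, while the lead is small the opinions change one at a
time, and one faces a gambler's ruin problem. We show that at lead $a$ the odds of
a step down against a step up converge to $\varrho^a$. The limiting ruin problem
can be solved exactly.

\subsection{Non-Markovian model}
Each vertex that turns $+$ lowers the margin of every remaining negative vertex by
$p+q$ on average. This suggests that once $\kappa x$ vertices have changed, about
$\kappa e^{\alpha(m)+x}$ will have changed a day later. The map
$x\mapsto e^{\alpha+x}$ loses its fixed points at $\alpha=-1$, $x=1$. The outcome
should thus be decided by a fluctuation of order $\sqrt\kappa$, at the moment when
about $\kappa$ vertices have changed.

To reach this precision we remove the changed vertices one at a time, as in
\cite{ST,JLTV}. In those papers the vertices evolve independently. Here they do
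not, since a vertex changes partly because its degree is low, and this biases its
retained edges. We show that after $k$ removals the degrees behave like
$\Bin(n-1,p\theta_k)$ for a random parameter $\theta_k$. We identify $\theta_k$ by
counting edge ends in two ways, an idea of Janson and Luczak \cite{JL1,JL2}. This
is the origin of the second inequality in \eqref{eq:system}.

The configuration model used in \cite{JL1,JL2} is not available at our densities.
Instead we show by switchings that a weighted generating function of the degrees
is almost a martingale, and recover the counts by contour integration. All errors
are at most $\sqrt\kappa\,d^{-1/16+o(1)}$. The fluctuation that remains is that of
a Poisson process.

\section{Preliminaries}\label{sec:prelim}

\subsection{Reduction to a monotone process}

Let $V=[n]$ be the set of initially negative vertices and $G\sim\mathsf G(n,p)$
the initial graph on $V$. Give each $v\in V$ an independent sequence of
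Bernoulli$(q)$ variables, with partial sums $X_v(j)$. For $A\subseteq V$ define
\[
\Gamma(A)=\{v\in V:\ v\text{ has fewer than }X_v(m+|A|)
\text{ $G$-neighbors in }V\setminus A\}.
\]
Let $A_0=\emptyset$ and $A_{t+1}=\Gamma(A_t)$. The set $\Gamma(A)$ is increasing
in $A$ and in $m$. Hence $A_t$ increases to a set $A_\infty$, which is increasing
in $m$. These definitions make sense for every integer $m\ge0$.

\begin{lemma}\label{lem:monotone}
There is a coupling under which, with probability $1-o(1)$ uniformly in
$\Delta\ge1$, the set of negative vertices on day $t$ is $V\setminus A_t$ for all
$t$.
\end{lemma}

\begin{proof}
Use the first $m$ variables of $v$ for its edges to the initially positive
vertices. Use the later ones, in order, for its edges to vertices that turn $+$
while $v$ stays negative. The two processes then agree until the first change from
$+$ to $-$.

We exclude such a change by the argument of \cite[Proposition 4.1]{WWZ}. Before it
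happens, a vertex that stays positive neither loses positive neighbors nor gains
negative ones. So the first such change must occur at a vertex whose edges have all
just been sampled, and each vertex is a positive vertex of this kind at most once
until then. For independent binomials $X,Y$ with $\E X\le\E Y$, Chernoff's method
gives
\begin{equation}\label{eq:chernoff}
\P(X\ge Y)\le\exp\big(-(\sqrt{\E Y}-\sqrt{\E X})^2\big).
\end{equation}
As $m-1\ge n$, the failure probability is at most
\[
(m+n)\,\P\big(\Bin(n,q)>\Bin(m-1,p)\big)\le2m\,n^{-L(m-1)/n}=o(1).\qedhere
\]
\end{proof}

\subsection{Binomial tails and the critical bias}

\begin{lemma}\label{lem:tail}
The functions $f_0,f_1$ extend holomorphically to the complex domain
$|\alpha(j)|<20J$, $|\lambda p\ell|<20J$, and are real at real points. Uniformly
on this domain, with $x=\alpha(j)+\lambda p\ell$,
\[
f_i(j,\ell)=n\bar\Phi(b-x/b)+O\big(\kappa|e^x|b^3/\sqrt d\big)
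=(1+o(1))\,\kappa e^x .
\]
\end{lemma}

\begin{proof}
For an integer $S$, and any circle enclosing $0$ but not $1$,
\begin{equation}\label{eq:cauchy}
\one_{\{S<0\}}=\frac1{2\pi\ii}\oint\frac{z^S\,\dd z}{1-z}.
\end{equation}
Put $P(z)=1-p(1-\ell/n)(1-z)$ and $R(z)=1-q+q/z$. With $z=e^\zeta$ and
$\zeta=-\lambda+\ii t$, we obtain
\[
f_i(j,\ell)=\frac n{2\pi}\int_{-\pi}^{\pi}z^iP(z)^{n-1-i}R(z)^j\frac z{1-z}\,\dd t .
\]
With the principal branch of $R(z)^j$, this formula defines the extension.

For $|z|$ near $1$ we have
\begin{equation}\label{eq:R}
|R(z)|\le R(|z|)\,e^{-cq(\arg z)^2},\qquad |\arg R(z)|\le Cq\,|\arg z| .
\end{equation}
Also $|P(z)|\le1-p+pe^{-\lambda}+p|\ell||1-z|/n$. So for $|t|\ge d^{-2/5}$ the
integrand has modulus at most
$d^{O(1)}\exp(-cdt^2+CJ|t|/\lambda)\le\exp(-cd^{1/5})$, which is negligible.

For $|t|\le d^{-2/5}$ we expand in $\zeta$. The logarithm of $P^{n-1}R^j$ has
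linear coefficient $g+O(1)$, where $g=\sigma b-x/\lambda$, and quadratic
coefficient $\sigma^2/2+O(\sigma b)$. Since $|\zeta|\ge\lambda$, the integrand is
\[
\frac{e^{g\zeta+\sigma^2\zeta^2/2}}{-\zeta}\big(1+O(d|\zeta|^3)\big),
\qquad\text{where}\quad
g\zeta+\frac{\sigma^2\zeta^2}2=-\frac{b^2}2+x-\frac{\sigma^2t^2}2
-\ii\,\frac xb\,\sigma t .
\]
The integral of the main term over $t\in\R$ is $2\pi\bar\Phi(g/\sigma)$, its part
over $|t|\ge d^{-2/5}$ is negligible, and $g/\sigma=b-x/b$. As $x=o(b)$, the error
term contributes $O(\kappa|e^x|d\lambda^3)$ to $f_i$. This proves the first
equality. The second follows from
\[
\bar\Phi(b-x/b)=\phi(b)\,e^{x-x^2/(2b^2)}\int_0^\infty e^{-r(b-x/b)-r^2/2}\,\dd r .
\qedhere
\]
\end{proof}

We now eliminate $\ell$ from \eqref{eq:system}. Where $\alpha(j)$ and
$\ell/\kappa$ are bounded, Lemma \ref{lem:tail} and Cauchy's estimates give
\begin{equation}\label{eq:deriv}
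\partial_jf_i=(1+o(1))\frac{q\,e^x}{p+q},\qquad
\partial_\ell f_i=(1+o(1))\frac{p\,e^x}{p+q}.
\end{equation}
For complex $m,k$ with $|\alpha(m)|<4$ and $|k|<4\kappa$, the map
$\ell\mapsto k-(f_0-f_1)(m+k,\ell)$ is therefore a contraction of the disc
$|\ell-k|\le\kappa$. Its fixed point $\ell(m,k)=k+O(\kappa b^3/\sqrt d)$ is
holomorphic in $(m,k)$. Define
\begin{equation}\label{eq:psi}
\psi(m,k)=f_0\big(m+k,\ell(m,k)\big)=(1+o(1))\,\kappa e^{\alpha(m)+k/\kappa}.
\end{equation}
By Cauchy's estimates this asymptotic formula can also be differentiated.

\begin{lemma}\label{lem:critical}
Formula \eqref{eq:center} holds, and $\alpha(m)=-1+\beta/\sqrt\kappa+o(1)$. If
$|\alpha(m)+1|\le1/2$, then $\psi(m,k)-k$ has a unique minimum on $[0,2\kappa]$. It
is attained at $k_*=(-\alpha(m)+o(1))\kappa$, and its value is
\[
\chi(m)=(1+o(1))\,\beta\sqrt\kappa+O(1).
\]
\end{lemma}

\begin{proof}
Let $m$ be real with $|\alpha(m)+1|\le1/2$. By \eqref{eq:psi}, $\psi(m,k)-k$ is
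strictly convex in $k$, the minimizer is as stated, and
\begin{equation}\label{eq:slope}
\chi'(m)=\partial_m\psi(m,k_*)=(1+o(1))\,q/(p+q).
\end{equation}
The function $n\bar\Phi\big(b-(\alpha(m)+k/\kappa)/b\big)-k$ is minimized on
$[0,2\kappa]$ at $k=-\alpha(m)\kappa$. Lemma \ref{lem:tail} thus gives
$\chi(m)=n\bar\Phi(b)+\alpha(m)\kappa+O(\kappa b^3/\sqrt d)$. So $\chi$ has a
unique zero $m_c$, and
\begin{equation}\label{eq:mc}
\alpha(m_c)=-b\,\bar\Phi(b)/\phi(b)+O(b^3/\sqrt d)=-1+o(1).
\end{equation}

Now let $m$ be an integer in this range. Suppose $(k,\ell)$ solves
\eqref{eq:system}. By \eqref{eq:deriv}, the continuous map
$(k',\ell')\mapsto(f_0,f_1)(m+k',\ell')$ sends $[0,k]\times[0,\ell]$ into itself.
At a fixed point we have $\ell'=\ell(m,k')$ and $\psi(m,k')=k'$, so $\chi(m)\le0$.
Conversely, suppose $\chi(m)\le-1$. Then $k=\lfloor k_*\rfloor$ and
$\ell=\ell(m,k)$ satisfy $f_1-\ell=f_0-k<0$, so they solve \eqref{eq:system}.

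Solvability of \eqref{eq:system} is monotone in $\Delta$. By \eqref{eq:slope} we
conclude that $n+\Delta_*=m_c+O(p/q)$. All claims now follow from
\eqref{eq:slope}, \eqref{eq:mc} and the identity $q\lambda s=\kappa^{-1/2}$.
\end{proof}

\subsection{Edge probabilities given the degrees}

Say that a vertex \emph{separates} two other vertices if it is adjacent to exactly
one of them. Let $(d_v)$ be the degree sequence of a graph with between $n/2$ and
$n$ vertices, and let $\cH$ be a uniformly random graph with these degrees. Call
the sequence \emph{good} if the following hold.
\begin{itemize}
\item $|d_v-d|\le\epsilon_nd$ for every $v$.
\item If $p<1$, then with probability at least $1-n^{-10}$ every pair in $\cH$ is
separated by at least $c_0d/2$ vertices. If $p=1$, then $\cH$ is complete.
\end{itemize}
The next proof uses switchings of the kinds found in \cite{McK,LW}.

\begin{lemma}\label{lem:switch}
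Let $(d_v)$ be good, with sum $\Sigma$, and let $\xi_{uv}$ be the edge indicators
of $\cH$. For all $u\ne v$ and all complex numbers $a_w$,
\[
\E\xi_{uv}=\frac{d_ud_v}\Sigma+O(\delta_np),\qquad
\E\Big|\sum_{w\ne u}a_w(\xi_{uw}-\E\xi_{uw})\Big|^2
\le Cp(1+d\delta_n)\sum_{w\ne u}|a_w|^2 .
\]
\end{lemma}

\begin{proof}
This is immediate for $p=1$, so let $p<1$. We first show that every set $M$ of at
most four pairs satisfies
\begin{equation}\label{eq:crude}
\P(M\subseteq\cH)\le(Cp)^{|M|}.
\end{equation}
We may assume that $p$ is below a small constant. Fix $uv\in M$. A graph
containing $M$ has at least $\Sigma-O(d^2)\ge nd/4$ oriented edges $xy$ that avoid
the vertices of $M$ and for which $ux,vy$ are non-edges. Replacing $uv,xy$ by
$ux,vy$ preserves the degrees and the other edges of $M$. Each resulting graph
arises in at most $d_ud_v$ ways. Thus
$\P(M\subseteq\cH)\le Cp\,\P(M\setminus\{uv\}\subseteq\cH)$, which gives
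\eqref{eq:crude}.

Fix distinct $u,v,w$. Let $(\iota,r)$ be either $(1,0)$ or $(\xi_{ux},1)$ with
$x\notin\{u,v,w\}$. Let $S$ be the set of vertices separating $v$ and $w$, and let
$\nu$ be $\xi_{vw}$ plus the number of their common neighbors. Condition on $S$
and on all pairs other than those between $S$ and $\{v,w\}$. This determines
$\iota$ and $\nu$. The neighbors of $v$ in $S$ then form a uniform subset of size
$d_v-\nu$, and the other $d_w-\nu$ vertices of $S$ are joined to $w$. Hence the
conditional mean of $d_w\xi_{uv}-d_v\xi_{uw}$ is
\[
\frac{\nu(d_v-d_w)}{|S|}\quad\text{if }u\in S,\qquad\qquad
(d_w-d_v)\xi_{uv}\xi_{uw}\quad\text{if }u\notin S .
\]
By \eqref{eq:crude}, $\E[\iota\nu\one_{\{u\in S\}}]=O(dp^{2+r})$ and
$\E[\iota\xi_{uv}\xi_{uw}]=O(p^{2+r})$. The event $|S|<c_0d/2$ contributes at most
$2dn^{-10}$. Therefore
\[
d_w\E[\iota\xi_{uv}]-d_v\E[\iota\xi_{uw}]=O(\delta_ndp^{1+r}).
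\]
This holds trivially for $w=v$. Summing over $w\ne u$ with $r=0$ gives the first
claim. Summing over $w\ne u,x$ with $r=1$ gives
\[
(\Sigma-d_u-d_x)\,\E[\xi_{uv}\xi_{ux}]=d_v(d_u-1)\,\E\xi_{ux}+O(n\delta_ndp^2).
\]
So $\operatorname{Cov}(\xi_{uv},\xi_{ux})=O(p^2(\delta_n+1/d))$. The covariance
matrix has absolute row sums $O(p(1+d\delta_n))$, and the second claim follows.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Sufficient conditions for consensus}

We first show that $K$ changes of opinion are enough. As in \cite{HJK}, this stage
is handled by a union bound over sets. We use Finner's inequality \cite{Fin}: if
$Y_1,\dots,Y_r\ge0$ are functions of independent variables, each of which affects
at most two of the $Y_i$, then $\E\prod Y_i\le\prod(\E Y_i^2)^{1/2}$. A sum $S$ of
indicators of this kind, with mean $\mu$, therefore satisfies
\begin{equation}\label{eq:finner}
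\P(S\le\mu/4)\le e^{\mu/4}\,\E e^{-S}\le e^{\mu/4-(1-e^{-2})\mu/2}\le e^{-\mu/6}.
\end{equation}
Concentration bounds of this type are also used in \cite{DJW}.

\begin{proposition}\label{prop:finish}
Suppose $\alpha(m)\ge-2$. Then a.a.s., $|A_t|\ge K$ for some $t$ implies
$A_\infty=V$. If also $nq^2/(p\log n)\to\infty$, then a.a.s.\ $|A_t|\ge K$ implies
$A_{t+3}=V$.
\end{proposition}

\begin{proof}
We prove four lower bounds on $\Gamma$. By monotonicity we may assume
$\alpha(m)=-2+o(1)$. For a fixed set $A$ of size $k$, Finner's inequality applies
to the events $\{v\in\Gamma(A)\}$, $v\notin A$. Each has probability
\[
\pi_k=\P\big(\Bin(m+k,q)>\Bin(n-1-k,p)\big).
\]

First take $k=K$. A $\Bin(n-1,p(1-\ell/n))$ variable has the law of
$\Bin(n-1-Y,p)$ with $Y\sim\Bin(n-1,\ell/n)$. With $\ell=0.9K$, Lemma
\ref{lem:tail} gives
\[
n\pi_K\ge f_0(m+K,0.9K)-ne^{-cK}\ge c\kappa(\log d)^{2.7}.
\]
On the other hand $\log\binom nK=O(\kappa J\log d)$. By \eqref{eq:finner}, a.a.s.\
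every $A$ of size $K$ has $|\Gamma(A)|\ge K':=\lceil\kappa(\log d)^2\rceil$.

Next take $k=K'$. Since $(p+q)K'\gg\sigma b$, we have $\pi_{K'}\to1$, while
$\binom n{K'}=e^{o(n)}$. So a.a.s.\ every $A$ of size $K'$ has
$|\Gamma(A)|\ge n/8$.

Now let $k=n-r$ with $1\le r\le7n/8$. Since $mq\sim d$, \eqref{eq:chernoff} gives
$1-\pi_k\le e^{-cd}$. The probability that some $A$ of such a size has
$\Gamma(A)\subseteq A$ is at most $\sum_{r\ge1}n^re^{-cdr/2}=o(1)$. This proves the
first claim.

Under the extra assumption $nq\gg\epsilon_nd$. Chernoff bounds then show that
a.a.s.\ $\deg_G(v)\le d+\epsilon_nd<X_v(m+\lceil n/8\rceil)$ for all $v$. In that
case $\Gamma(A)=V$ whenever $|A|\ge n/8$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:markov}}

By \cite[Theorem 1(ii)]{WWZ}, $\P(\sP)\to1$ whenever $\Delta=\Delta_n\to\infty$.
It therefore suffices to treat fixed $\Delta$. For fixed integers $i,j$ let
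$S=\Bin(n+i,q)-\Bin(n+j,p)$, with independent terms, and let $\Psi(i,j)=\P(S>0)$.
Put
\[
e^{2\mu}=\frac{p(1-q)}{q(1-p)},\qquad M_q=1-q+qe^{\mu},\qquad M_p=1-p+pe^{-\mu}.
\]
After tilting by $e^{\mu S}$, the two binomials have the same success probability.
It follows that $M_p/M_q=\varrho$ and that the tilted mean of $S$ is $O(1)$. We
have
\[
\Psi(i,j)=M_q^{n+i}M_p^{n+j}\,\widetilde\E[e^{-\mu S};S>0].
\]
By the local limit theorem, the last factor is asymptotic to $c/\sqrt n$ with $c$
independent of $i,j$. Hence $\Psi(i,j)\sim M_q^iM_p^j\Psi(0,0)$. By
\eqref{eq:chernoff}, $\Psi(0,0)$ is exponentially small.

Consider a day with $n+i$ positive and $n+j$ negative vertices, so that the lead is
$a=i-j$. A given negative vertex changes with probability $\Psi(i,j-1)$. A given
positive vertex changes with probability $\Psi(j,i-1)\sim\varrho^a\Psi(i,j-1)$. Two
vertices behave independently given the pair that joins them, so both change with
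probability $O(\Psi(0,0)^2)$. Thus, given that some vertex changes, exactly one
does with probability $1-o(1)$.

Observed on such days, the lead therefore converges to the chain on $\Delta+2\Z$
that moves from $a$ to $a-2$ or $a+2$ with odds $\varrho^a:1$. A harmonic function
$h$ of this chain satisfies $h(a+2)-h(a)=\varrho^a(h(a)-h(a-2))$. So $h(a)-h(a-2)$
is proportional to $\varrho^{(a-1)^2/4}$. For fixed $M\in\Delta+2\Z$ with
$M>\Delta$, the probability that the lead leaves $(-M,M)$ at $M$ converges to
\[
\sum_{-M<a\le\Delta}\varrho^{(a-1)^2/4}\Big/\sum_{-M<a\le M}\varrho^{(a-1)^2/4},
\]
where $a$ runs over $\Delta+2\Z$. Otherwise it leaves at $-M$, up to probability
$o(1)$. By the quoted result and symmetry, the winning probabilities from $M$ and
$-M$ tend to $1$ and $0$ as $n\to\infty$ and then $M\to\infty$. The theorem
follows. \qed

\subsection{Proof of Theorem \ref{thm:window}}

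Until the end of the proof of Proposition \ref{prop:main} we assume
$-2\le\alpha(m)\le J$.

\paragraph{The exploration.}
We remove vertices $u_1,u_2,\dots$ from $G$ one at a time. Let
$\cH_k=G-\{u_1,\dots,u_k\}$, and let $D_v(k)$ be the degree of $v$ in $\cH_k$. Once
$v$ is removed, $D_v$ keeps its last value. A vertex $v$ becomes \emph{active} at
the first step $k\ge0$ with $D_v(k)<X_v(m+k)$. It then joins the end of a queue,
with ties broken by label. The vertex $u_{k+1}$ is taken from the head of the
queue.

Let $I_k$ be the set of vertices that are still inactive after step $k$, with
$I_{-1}=V$. Put $N(k)=n-|I_k|$. The queue has length $Q_k=N(k)-k$, and the
exploration ends when $Q_k=0$. By induction on $t$, the first $|A_t|$ vertices
removed are those of $A_t$, and
\begin{equation}\label{eq:days}
|A_{t+1}|=N(|A_t|),\qquad |A_\infty|=\min\{k:Q_k=0\}.
\end{equation}

Put $h_v(k)=-\log F_{m+k}(D_v(k))$ and $h_v(-1)=0$. This is nondecreasing in $k$.
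Given $G$ and $I_0,\dots,I_{k-1}$, all that is known about $X_v$ for $v\in I_{k-1}$
is that $X_v(m+k-1)\le D_v(k-1)$ (nothing, if $k=0$). So these vertices remain
inactive independently, with probabilities $e^{h_v(k-1)-h_v(k)}$. As in Sellke's
construction \cite{Sel}, we may take independent standard exponential variables
$U_v$, independent of $G$, and activate $v$ at the first $k$ with $h_v(k)\ge U_v$.
This does not change the law of the exploration.

We use two filtrations.
\begin{itemize}
\item $\cF_k$ is generated by all the $U_v$, the degrees of $G$, and
$u_1,\dots,u_k$ with their neighborhoods. It determines $I_k$ and $u_{k+1}$. Given
$\cF_k$, the graph $\cH_k$ is uniform among the graphs with its degrees.
\item $\cG_k$ is generated by $G$ and the variables $U_v\wedge h_v(i)$ for
$i\le k$. It determines $I_k$, $u_{k+1}$ and all $h_v(k+1)$. Given $\cG_k$, the
variables $U_v-h_v(k)$, $v\in I_k$, are independent standard exponentials.
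\end{itemize}
Let $\tau$ be the first $k$ such that $k=K$, or $Q_k=0$, or the degree sequence of
$\cH_k$ is not good. It is a stopping time for both filtrations. Let $\Sigma_k$ be
the degree sum of $\cH_k$, and define
\[
\theta_k=\sqrt{\Sigma_k/\Sigma_0},\qquad \ell_k=n(1-\theta_k).
\]
Let $\sE$ be the event that all degrees of $G$ are within $\epsilon_nd$ of $d$. It
holds a.a.s. On $\sE$, for $k\le\tau$, we have $d/2\le D_v(k)\le2d$ and
$1-\theta_k=O(K/n)$. By Lemma \ref{lem:switch},
\begin{equation}\label{eq:loss}
\text{given }\cF_0,\quad D_v(0)-D_v(\tau)\text{ is stochastically dominated by }
B\sim\Bin(K,\min\{1,Cp\}).
\end{equation}

\begin{lemma}\label{lem:stop}
A.a.s.\ the degree sequence of $\cH_\tau$ is good, so that $\tau=K$ or $Q_\tau=0$.
Moreover $\max_{k\le\tau}|\ell_k-k|=\oP(\kappa)$.
\end{lemma}

\begin{proof}
By Chernoff bounds and \eqref{eq:loss}, the following hold outside an event
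$\mathscr B$ of probability at most $n^{-12}$. All degrees of $G$ are within
$\epsilon_nd/2$ of $d$. No vertex loses more than $\epsilon_nd/2$ neighbors by step
$\tau$. If $p<1$, every pair in $G$ is separated by at least $c_0d$ vertices.
Outside $\mathscr B$, the degrees of $\cH_\tau$ are thus within $\epsilon_nd$ of
$d$, and for $p<1$ its pairs are separated by at least $c_0d/2$ vertices. By
Markov's inequality, $\P(\mathscr B\mid\cF_\tau)\le n^{-10}$ a.a.s. This proves the
first claim.

By \eqref{eq:loss}, $\E\max_{k\le\tau}(D_v(k)-d)^2=O(d)$. We have
$\Sigma_0-\Sigma_k=2\sum_{i<k}D_{u_{i+1}}(i)$. By Cauchy--Schwarz this equals
$2kd+\OP(\sqrt{Knd})=2kd+\oP(\kappa d)$, uniformly in $k\le\tau$. Since
$\Sigma_0=nd+\OP(\sqrt{nd})$ and $K^2/n=o(\kappa)$, the second claim follows.
\end{proof}

\paragraph{Weights.}
To undo the selection of inactive vertices, define
\[
w_v(k)=e^{h_v(k)}\one_{\{v\in I_k\}},\qquad
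\bar w_v=\min\big\{e^{U_v},\ 1/F_{m+K}(D_v(\tau))\big\}.
\]
Each $w_v$ is a $(\cG_k)$-martingale with $w_v(-1)=1$. Up to step $\tau$ it
increases to at most $\bar w_v$, and it may then drop to $0$. Below,
$D\sim\Bin(n-1,p)$.

\begin{lemma}\label{lem:weights}
Uniformly for $e^{-\lambda/2}\le\rho\le e^{\lambda/2}$,
\[
\E\Big[\bar w_v^2\max_{k\le\tau}\rho^{2D_v(k)};\sE\Big]\le d^{o(1)}\,\E\rho^{2D}.
\]
\end{lemma}

\begin{proof}
Write $F=F_{m+K}$ and $X\sim\Bin(m+K,q)$, so that $\E X=d-(1+o(1))\sigma b$. We have
$\E\min\{e^{U_v},M\}^2\le2M$ for $M\ge1$. By \eqref{eq:loss}, with $D$ and $B$
independent, the left side is at most
\[
2\,\E\frac{\rho^{2D}e^{\lambda B}}{F((D-B)\vee\frac d2)}
=2\,\E\rho^{2D}\cdot\E e^{\lambda B}\cdot\E\frac1{F((D'-B')\vee\frac d2)} .
\]
Here $D'\sim\Bin(n-1,p')$ and $B'\sim\Bin(K,O(p))$ are the independent tilted
variables. Since $\E e^{\lambda B}=e^{O(J)}$, it suffices to show that the last
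factor is bounded.

We have $p'\ge p/(p+(1-p)e^\lambda)$. By \eqref{eq:A}, $1-q/p\ge\lambda$, so
$p'\ge q$. Also
\[
\E D'\ge d-d(1-p)(e^\lambda-1)\ge d-(\tfrac12+o(1))\sigma b\ge\E X+\sigma b/3 .
\]
For $0\le r<1$, the function $x\mapsto x^{-1}\log(1-xr)$ is nonincreasing on
$(0,1]$ and at most $-r$. Taking $r=1-e^{-\mu}$, we get for $0\le\mu\le C$
\begin{equation}\label{eq:laplace}
\E e^{-\mu D'}\le e^{-c\mu\sigma b}\,\E e^{-\mu X}.
\end{equation}
In the same range, $\E e^{\mu B'}\le e^{C\mu Kp}\le e^{\mu\sqrt d}$.

Given $d/3\le y\le\E X$, choose $\mu\ge0$ so that $X$ tilted by $e^{-\mu X}$ has
mean $y$. Explicitly, $(1-q)(e^\mu-1)=(\E X-y)/y$, so $c(\E X-y)/d\le\mu\le C$. The
tilted variable is binomial with variance of order $d$. It lies in $[y-\sqrt d,y]$
with probability at least $c$, whence $F(y)\ge c\,e^{\mu(y-\sqrt d)}\E e^{-\mu X}$.
By Chernoff's bound, \eqref{eq:laplace} and $b\to\infty$,
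\[
\frac{\P(D'-B'\le y+\sqrt d)}{F(y)}\le Ce^{3\mu\sqrt d-c\mu\sigma b}
\le Ce^{-(\E X-y)/\sqrt d}.
\]
Sum this over the points $y=\E X-i\sqrt d\ge d/3$ with $i\ge1$, and use
$F(\E X)\ge c$ for the values above $\E X$. This gives the required bound.
\end{proof}

\paragraph{The generating function.}
For complex $y$ put
\[
z_k=1-\frac y{\theta_k},\qquad Y_k(y)=\sum_vw_v(k)\,z_k^{D_v(k)} .
\]
The generating function of $\Bin(n-1,p\theta_k)$ at $z_k$ equals $(1-py)^{n-1}$.
The next lemma thus compares the weighted degrees with this binomial law.

\begin{lemma}\label{lem:gf}
Uniformly over $y$ with $\rho:=|1-y|\in[e^{-\lambda/2},e^{\lambda/2}]$,
\[
\E\Big[\max_{k\le\tau}\big|Y_k(y)-n(1-py)^{n-1}\big|;\sE\Big]
\le d^{o(1)}(1+d|y|^2)\,e^{\sqrt d|y|^2}\big(n\,\E\rho^{2D}\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We work on $\sE$, which belongs to $\cF_0$ and to $\cG_{-1}=\sigma(G)$. With
$\eta=1/\theta_k-1$ we have
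\begin{equation}\label{eq:modulus}
|z_k|^2=\rho^2-\eta(1-\rho^2)+\eta(1+\eta)|y|^2,\qquad d\eta=O(J/\lambda).
\end{equation}
So $|z_k|^j\le e^{O(J)}e^{\sqrt d|y|^2}\rho^j$ for $0\le j\le2d$. Put
$a_v(k)=z_k^{D_v(k)}$ and $\bar a_v=\max_{k,k'\le\tau}|z_k|^{D_v(k')}$. By Lemma
\ref{lem:weights},
\[
\Xi^2:=\E\Big[\sum_v\bar w_v^2\bar a_v^2;\sE\Big]
\le d^{o(1)}e^{2\sqrt d|y|^2}\,n\,\E\rho^{2D}.
\]
We estimate the three terms in
\[
Y_k=\sum_va_v(0)+\sum_{i=0}^k\sum_v\big(w_v(i)-w_v(i-1)\big)a_v(i)
+\sum_{i=0}^{k-1}\sum_vw_v(i)\big(a_v(i+1)-a_v(i)\big).
\]

The first term has unconditional mean $n(1-py)^{n-1}$. Expand it in the orthogonal
basis of products of centered edge indicators of $G$. Each nonconstant basis
element occurs for at most two vertices $v$, so the variance is at most
$2n\E\rho^{2D}$.

The second term is a $(\cG_k)$-martingale. At each step its summands are
conditionally independent and centered. The total variation of $w_v$ is at most
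$2\bar w_v$, so the second moment of this term at step $\tau$ is at most $4\Xi^2$.

For the third term fix $i<\tau$. Let $u=u_{i+1}$, and let $\xi_v$ indicate that
$uv$ is an edge of $\cH_i$. The quantities
\[
\gamma=1-\frac{\theta_{i+1}}{\theta_i}=\big(1+O(1/n)\big)\frac{D_u(i)}{\Sigma_i},
\qquad \omega=\frac1{z_{i+1}}-1=O(|y|)
\]
are $\cF_i$-measurable, and $z_i=z_{i+1}(1+\gamma\omega)$. By Lemma
\ref{lem:switch}, $\E[\xi_v\mid\cF_i]=\gamma D_v(i)+O(\delta_np)$. Hence, for
$v\in I_i$,
\begin{align*}
a_v(i+1)-a_v(i)&=z_{i+1}^{D_v(i)}\big(1+\xi_v\omega-(1+\gamma\omega)^{D_v(i)}\big)\\
&=z_{i+1}^{D_v(i)}\Big(\omega\big(\xi_v-\E[\xi_v\mid\cF_i]\big)
+O\big(\delta_np|y|+p^2|y|^2\big)\Big).
\end{align*}
Note that $p\log n\le d^{o(1)}$, as one sees by comparing $p$ with $1/\log n$. So
$d\delta_n\le d^{1/2+o(1)}$ and $\delta_n\sqrt n\le d^{o(1)}$. The centered parts
form an $(\cF_k)$-martingale. By Lemma \ref{lem:switch}, its second moment at step
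$\tau$ is at most
\[
CKp(1+d\delta_n)|y|^2\,\Xi^2\le d^{1+o(1)}|y|^2\,\Xi^2 .
\]
By Cauchy--Schwarz, the expected sum of the absolute values of the remainders is at
most
\[
CK\big(\delta_np|y|+p^2|y|^2\big)\sqrt n\,\Xi
\le d^{o(1)}\big(\sqrt d\,|y|+d|y|^2\big)\,\Xi .
\]
Doob's inequality for the two martingales completes the proof.
\end{proof}

\begin{proposition}\label{prop:main}
\begin{enumerate}[(i)]
\item Uniformly in $k\le\tau$, we have
$N(k)=(1+\oP(1))\,\kappa e^{\alpha(m)+k/\kappa}$.
\item Suppose $\beta=o(\sqrt\kappa)$. There are asymptotically standard normal
variables $Z_n$ with the following property. For every sequence $r_n\to0$,
uniformly over $k\le\tau$ with $|k-k_*|\le r_n\kappa$,
\[
(1+O(\epsilon_n))\,Q_k=\big((1+o(1))\beta+Z_n+\oP(1)\big)\sqrt\kappa
+(1+o(1))\frac{(k-k_*)^2}{2\kappa}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
All estimates are on $\sE$ and are uniform in $k\le\tau$. Write $j=m+k$ and
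$\bar F_j=1-F_j$, and abbreviate $w_v=w_v(k)$ and $D_v=D_v(k)$. Put
$W_k=n-\sum_vw_v$.

\emph{Step 1: three weighted sums.} We claim that
\begin{align}
\sum_vw_v\bar F_j(D_v)&=f_0(j,\ell_k)+\oP(\sqrt\kappa),\label{eq:s1}\\
\sum_vw_vD_v\bar F_j(D_v)&=d\theta_kf_1(j,\ell_k)+\oP(d\sqrt\kappa),\label{eq:s2}\\
\sum_vw_vD_v&=d\theta_k(n-W_k)+\oP(d\sqrt\kappa).\label{eq:s3}
\end{align}
Take $\rho=e^{-\lambda/2}$ and recall that $R(z)=1-q+q/z$. We have
$q(m+K)=d-(1+o(1))\sigma b$ and $d(1-q)+2d(1-p)\le3\sigma^2/2$. A Taylor expansion
gives
\begin{equation}\label{eq:gain}
R(\rho)^{m+K}\big(\E\rho^{2D}\big)^{1/2}
=d^{o(1)}\exp\Big(-\frac{b^2}2+\frac{\lambda^2}8\big(d(1-q)+2d(1-p)\big)\Big)
\le d^{-5/16+o(1)} .
\end{equation}
Let $y=1-\rho e^{\ii t}$ with $|t|\le\pi$, so that $|y|\asymp\lambda+|t|$. As $t$
varies, $z_k$ traces a circle that encloses $0$ but not $1$. By \eqref{eq:cauchy},
\[
\sum_vw_v\bar F_j(D_v)-f_0(j,\ell_k)
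=\frac1{2\pi}\int_{-\pi}^\pi\big(Y_k(y)-n(1-py)^{n-1}\big)R(z_k)^j\,
\frac{1-y}y\,\dd t .
\]
Since $\theta_kz_k=\rho e^{\ii t}-(1-\theta_k)$, we have $|\arg z_k|\ge|t|$. By
\eqref{eq:R} and \eqref{eq:modulus}, both $|R(z_k)|^j$ and $|R(z_k)|^{j-1}$ are at
most $d^{o(1)}R(\rho)^{m+K}e^{-cdt^2}$. This bound is deterministic and does not
depend on $k$. By Lemma \ref{lem:gf} and \eqref{eq:gain}, the maximum over
$k\le\tau$ of the modulus of the integral has mean at most
\[
\sqrt n\,d^{-5/16+o(1)}\int_{-\pi}^\pi(1+d|y|^2)\,e^{\sqrt d|y|^2-cdt^2}\,
\frac{\dd t}{|y|}=\sqrt n\,d^{-5/16+o(1)} .
\]
As $\sqrt\kappa=\sqrt n\,d^{-1/4+o(1)}$, this proves \eqref{eq:s1}.

For an integer $x$, integration by parts in \eqref{eq:cauchy} gives
\[
x\bar F_j(x)=-\frac1{2\pi\ii}\oint z^x\,
\frac{\dd}{\dd z}\Big(\frac{zR(z)^j}{1-z}\Big)\,\dd z .
\]
On our contour the derivative has modulus at most $Cd\,|R(z)|^{j-1}/|1-z|$. The mean
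of $x\bar F_j(x)$ under $\Bin(n-1,p\theta_k)$ is $d\theta_kf_1(j,\ell_k)/n$. So the
same argument proves \eqref{eq:s2}.

The derivative of $Y_k(y)(1-py)^{-(n-1)}-n$ at $y=0$ is
$-\sum_vw_v(D_v/\theta_k-d)$. Lemma \ref{lem:gf} applies on the circle
$|y|=d^{-1/2}$, and there $(\E|1-y|^{2D})^{1/2}$ and $|1-py|^{n-1}$ are both
$\exp(-d\Re y+O(1))$. By Cauchy's formula the derivative is
$\OP(\sqrt n\,d^{1/2+o(1)})$, which proves \eqref{eq:s3}.

\emph{Step 2: counting vertices and edge ends.} We have
$w_v(1-\bar F_j(D_v))=\one_{\{v\in I_k\}}$. So \eqref{eq:s1} gives
\begin{equation}\label{eq:e1}
N(k)=k+Q_k=f_0(j,\ell_k)+W_k+\oP(\sqrt\kappa).
\end{equation}
Likewise, by \eqref{eq:s2} and \eqref{eq:s3}, the degrees of the vertices of $I_k$
sum to $d\theta_k(n-W_k-f_1(j,\ell_k))+\oP(d\sqrt\kappa)$. Write $d\theta_kQ_k'$ for
the sum of the degrees of the vertices in the queue. By Lemma \ref{lem:stop},
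a.a.s.\ $Q_k'=(1+O(\epsilon_n))Q_k$. The two degree sums add up to
$\Sigma_k=\theta_k^2nd+\OP(\sqrt{nd})$. Dividing by $d\theta_k$, we get
\begin{equation}\label{eq:e2}
\ell_k+Q_k'=f_1(j,\ell_k)+W_k+\oP(\sqrt\kappa).
\end{equation}

\emph{Step 3: the fluctuation $W_k$.} Let $\Lambda_k=\sum_vU_v\wedge h_v(k)$. For
each step $i$, and each $v\in I_{i-1}$ in turn, take an interval of length
$U_v\wedge h_v(i)-h_v(i-1)$. Mark its right end if $v$ becomes active at step $i$,
and lay these intervals end to end. By the memoryless property, the marks form an
initial part of a rate-one Poisson process $\Pi$. Thus $N(k)=\Pi(\Lambda_k)$.

With the compensated processes $M_v(r)=\one_{\{U_v\le r\}}-r\wedge U_v$, we have
\[
W_k-\big(N(k)-\Lambda_k\big)=\sum_v\int_0^{h_v(k)}(e^r-1)\,\dd M_v(r).
\]
This is a $(\cG_k)$-martingale. Its second moment on $\sE$ at step $\tau$ is
\[
\E\Big[\sum_v\int_0^{U_v\wedge h_v(\tau)}(e^r-1)^2\,\dd r;\sE\Big]
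\le\E\Big[\sum_v(\bar w_v-1)^2;\sE\Big].
\]
By Chernoff's bound,
$\bar w_v-1\le\bar w_v\bar F_{m+K}(D_v(\tau))
\le\bar w_vR(\rho)^{m+K}\rho^{D_v(\tau)}$. Lemma \ref{lem:weights} and
\eqref{eq:gain} now bound the second moment by $nd^{-5/8+o(1)}=o(\kappa)$. Doob's
inequality gives
\begin{equation}\label{eq:W}
W_k=\Pi(\Lambda_k)-\Lambda_k+\oP(\sqrt\kappa).
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:e1}, \eqref{eq:W} and Lemmas \ref{lem:tail}
and \ref{lem:stop},
\[
\Lambda_k=f_0(j,\ell_k)+\oP(\sqrt\kappa)=(1+\oP(1))\,\kappa e^{\alpha(m)+k/\kappa}.
\]
The law of large numbers for $\Pi$ gives (i).

In the setting of (ii), Lemma \ref{lem:critical} gives $\alpha(m)\to-1$ and
$k\sim\kappa$, so $\Lambda_k=(1+\oP(1))\kappa$. Put
$Z_n=(\Pi(\kappa)-\kappa)/\sqrt\kappa$. By \eqref{eq:W} and Kolmogorov's maximal
inequality, $W_k=(Z_n+\oP(1))\sqrt\kappa$.

Subtract \eqref{eq:e2} from \eqref{eq:e1}, and compare the result with the equation
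that defines $\ell(m,k)$. Since $\partial_\ell(f_0-f_1)=o(1)$ by \eqref{eq:deriv},
we obtain $\ell_k-\ell(m,k)=O(\epsilon_nQ_k)+\oP(\sqrt\kappa)$. Since
$\partial_\ell f_0=O(1)$, equation \eqref{eq:e1} becomes
\[
(1+O(\epsilon_n))\,Q_k=\psi(m,k)-k+(Z_n+\oP(1))\sqrt\kappa .
\]
In this range $\partial_k^2\psi=(1+o(1))/\kappa$ by \eqref{eq:psi}. Expanding at
$k_*$ and using Lemma \ref{lem:critical} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Part (iii) is contained in Lemma \ref{lem:critical}.

Parts (i) and (ii). Suppose first that $\beta\to\beta_0\in\R$. Then
$\alpha(m)\to-1$, and $e^{x-1}>x$ for $x\ne1$. By Proposition \ref{prop:main}(i),
if $r_n\to0$ slowly enough, then a.a.s.\ $Q_k>0$ for all $k\le\tau$ with
$|k-k_*|>r_n\kappa$. We take $L$ so large that the factor $1+O(\epsilon_n)$ in
Proposition \ref{prop:main}(ii) is at least $1/2$.

Fix $\eta>0$. The following statements hold up to events of probability $o(1)$. If
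$\beta_0+Z_n>\eta$, then $Q_k>0$ for all $k\le\tau$. So $\tau=K$ by Lemma
\ref{lem:stop}, and $|A_\infty|\ge K$. If $\beta_0+Z_n<-\eta$, then
$\tau\ge\lfloor k_*\rfloor$ would force $Q_{\lfloor k_*\rfloor}<0$, which is
impossible. So $Q_\tau=0$ and $|A_\infty|=\tau<k_*\le(1+\varepsilon)\kappa$.

Letting $\eta\to0$ and applying Proposition \ref{prop:finish}, we get
\[
\P(A_\infty=V)\to\Phi(\beta_0),\qquad
\P\big(|A_\infty|\le(1+\varepsilon)\kappa\big)\to1-\Phi(\beta_0).
\]
Both probabilities are monotone in $m$, the function $\Phi$ is continuous, and
$s\to\infty$. So they equal $\Phi(\beta)+o(1)$ and $1-\Phi(\beta)+o(1)$ uniformly in
$m$. Lemma \ref{lem:monotone} transfers this to the non-Markovian model.
\end{proof}

\subsection{Proof of Theorem \ref{thm:time}}

Now $\epsilon_n\to0$. By Lemma \ref{lem:monotone} we may take
$T=\min\{t:A_t=V\}$. By Proposition \ref{prop:finish}, a.a.s.\ $T$ exceeds the first
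$t$ with $|A_t|\ge K$ by at most $3$. Put $x_t=|A_t|/\kappa$. By \eqref{eq:days} and
Proposition \ref{prop:main}(i),
\begin{equation}\label{eq:iter}
x_{t+1}=(1+\oP(1))\,e^{\alpha(m)+x_t}\qquad\text{uniformly while }|A_t|\le\tau .
\end{equation}

Parts (i) and (ii). Here $\alpha(m)$ is bounded. Once $x_t$ exceeds a large constant
$C_0$, \eqref{eq:iter} gives $e^{x_t/2}\le x_{t+1}\le e^{2x_t}$. From then on it
takes $\log^*J+O(1)=\log^*(np)+O(1)$ days to reach $K/\kappa$. It remains to count
the days needed to reach $C_0$. If $\beta>0$ and $\beta\asymp\sqrt\kappa$, then
$\alpha(m)+1$ is bounded below by a positive constant, and $O(1)$ days suffice.

In the other cases put $\eta=(\beta+Z_n)/\sqrt\kappa$. By the proof of Theorem
\ref{thm:window}, up to probability $o(1)$, we have $T=\infty$ if $\eta\le0$ and
$\tau=K$ if $\eta>0$. Assume $\eta>0$. Let $x_*=k_*/\kappa$. Choose $r_n\to0$ so
slowly that $\eta$, $\alpha(m)+1$, $x_*-1$ and the relative error in \eqref{eq:iter}
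are all $\oP(r_n^2)$.

While $x_t\le C_0$ and $|x_t-x_*|>r_n$, we have
$x_{t+1}-x_t\asymp(x_t-1)^2$. So there are $O(1/r_n)=\oP(\eta^{-1/2})$ such days,
and the interval $|x-x_*|\le r_n$ is entered within $O(r_n^2)$ of its left end.
Inside this interval, Proposition \ref{prop:main}(ii) and
$1/|\beta+Z_n|=\OP(1)$ give
\[
x_{t+1}-x_t=(1+\oP(1))\Big(\eta+\frac{(x_t-x_*)^2}2\Big).
\]
During one step, $\eta+(x-x_*)^2/2$ changes by a factor $1+O(r_n)$. The number of
days spent in the interval is therefore
\[
(1+\oP(1))\int_{-r_n}^{r_n}\frac{\dd x}{\eta+x^2/2}+O(1)
=(1+\oP(1))\,\pi\kappa^{1/4}\sqrt{\frac2{\beta+Z_n}} .
\]
(The same integral governs the number of generations in \cite{JLTV}.) This proves
(ii). It also proves (i), because $\log^*(np)=o(\kappa^{1/4})$.

Part (iii). We have $q\lambda=(1+O(1/\log n))\sqrt{\log n}/(H\sqrt n)$. By Lemma
\ref{lem:critical}, $\alpha(m)=\log^{(t)}n+a+o(1)\le J$. So a.a.s.\ $\tau=K$, and
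$x_1=(e^a+\oP(1))\log^{(t-1)}n$. Below, $\varepsilon\in(0,1)$ is small in terms of
$a$, and all statements hold a.a.s.

Let $a>0$. Then $x_i\ge(1+\varepsilon)\log^{(t-i)}n$ holds for $i=1$. If it holds for
some $i\le t-2$, then Proposition \ref{prop:main}(i) and the monotonicity of $N$
give $x_{i+1}\ge(\log^{(t-i-1)}n)^{1+\varepsilon}$. By induction,
$|A_{t-1}|\ge k:=\lfloor\kappa(\log n)^{1+\varepsilon}\rfloor\gg\sqrt{n\log n}$. By
Chernoff bounds, $X_v(m+k)>\deg_G(v)$ for all $v$. Hence $A_t=V$.

Let $a<0$. Then $x_i\le(1-\varepsilon)\log^{(t-i)}n$ holds for $i=1$. If it holds for
some $i\le t-2$, then \eqref{eq:iter} gives
\[
x_{i+1}\le2\,(\log^{(t-1)}n)\,(\log^{(t-i-1)}n)^{1-\varepsilon}
=o(\log^{(t-i-1)}n).
\]
By induction, $|A_{t-1}|=o(\kappa\log n)=o(\sigma b)$. A fixed vertex $v$ has
$\deg_G(v)-X_v(m)=(1+\oP(1))\sigma b$, and each vertex of $A_{t-1}$ lowers this
margin by at most $2$. Hence $v\notin A_t$. \qed

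\section{Concluding Remarks}\label{sec:remarks}

For fixed $p$ and $q$, Theorems \ref{thm:markov} and \ref{thm:window} determine the
limiting winning probability for every bias. Some ranges of varying densities remain
open.

First, we have not found the best constant $L$ in \eqref{eq:A}. When
$n(\sqrt p-\sqrt q)^2$ is a small multiple of $\log n$, changes from $+$ to $-$ can
no longer be excluded, and the reduction to a monotone process breaks down. We have
also left out sequences $p\to1$ with $p<1$. That restriction is needed only to apply
Lemma \ref{lem:switch}.

Second, Theorem \ref{thm:markov} concerns fixed densities. At logarithmic degrees,
a lead much larger than $\sqrt{n/\log n}$ wins in the Markovian model \cite{DJW}. It
would be interesting to find the limit law for smaller leads.

\end{document}
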